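\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\cco}{\overline{\operatorname{co}}\,}

\begin{document}
\title{BSDE and generalized Dirichlet forms:\\ the sharp Osgood condition and a Peano theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
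\maketitle

\begin{abstract}
We study the system $(\partial_t+L)u+f(\cdot,\cdot,u,A^{1/2}\nabla u)=0$, $u_T=\phi$, on a Banach space, for a degenerate non-symmetric diffusion operator $L$ and $f$ monotone in $u$. R.-C. Zhu solved it for $f$ Lipschitz in the gradient. We prove existence and uniqueness for every concave modulus of continuity $\omega$ with $\int_0^1s\,\omega(s)^{-2}ds=\infty$, and show that for every other modulus both existence and uniqueness can fail. For the corresponding backward stochastic differential equation, existence needs neither a modulus nor monotonicity. We prove that a system with a continuous subquadratic generator satisfying a one-sided growth bound has a strong solution. In particular, every multidimensional Brownian BSDE with square integrable data and a continuous generator of linear growth is solvable.
\end{abstract}

\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H10, 60H30, 35K58, 35R15, 31C25}

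\noindent{\footnotesize{\bf Keywords}: backward stochastic differential equations, parabolic systems, generalized Dirichlet forms, Osgood condition, continuous generator, random convex sets}

\section{Introduction}

Let $E$ be a separable Banach space and $L$ a diffusion operator on $E$ with measurable coefficients. We are concerned with the system
\begin{equation}\label{pde}
(\partial_t+L)u+f(\cdot,\cdot,u,A^{1/2}\nabla u)=0\ \text{ on }[0,T]\times E,\qquad u_T=\phi,
\end{equation}
for an $\R^l$-valued function $u$, and with the BSDE
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z^N_s)\,ds-(N_T-N_t).
\end{equation}
Here $N$ is a martingale and $Z^N$ is the integrand that represents it. Extending work of Bally, Pardoux and Stoica \cite{BPS}, Zhu \cite[Theorem 3.8, Proposition 5.3]{Z} solved both problems when $f$ is monotone in $y$ and Lipschitz in $z$. This paper determines what can take the place of the Lipschitz condition. The answer is different for the two problems.

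For \eqref{pde} the answer is a concave modulus of continuity $\omega$ in $z$ with
\begin{equation}\label{osg}
\int_0^1\frac{s}{\omega(s)^2}\,ds=\infty .
\end{equation}
Osgood conditions in $y$ are well known for systems of BSDE's, together with a Lipschitz condition in $z$ (see \cite{Mao,Fan}). Arbitrary moduli in $z$ are treated in \cite{H,FJD}, but there the $i$-th component of $f$ depends only on the $i$-th row of $z$. Without this structure, the closest result that we know is due to Bahlali, Essaky and Hassani \cite{BEH}, in finite dimension. Their hypotheses are local and allow superlinear growth. They cover the modulus $s\sqrt{\log(1/s)}$, but not $s\sqrt{\log(1/s)\log\log(1/s)}$, which satisfies \eqref{osg}. We show that \eqref{osg} is the exact threshold, for existence as well as for uniqueness.

For existence in \eqref{bsde} the answer is continuity alone. When $l=1$ and $f$ has linear growth, this is the theorem of Lepeltier and San Mart\'\i n \cite{LSM}, which rests on comparison. For systems with continuous generators, solutions were known in the non-degenerate Markovian case \cite{HLP} and for generic data \cite{BMO}. Weak solutions, on an enlarged probability space, were obtained for $f$ independent of $z$ in \cite{BER} and for $f$ affine in $z$ in \cite{BR}. Subquadratic systems are solved in \cite{CN,BEH} under additional local Lipschitz or monotonicity conditions. To our knowledge, the existence of a strong solution for systems was open even for a bounded continuous $f$ in a Brownian filtration.

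The plan of the paper is as follows. Section 2 recalls the linear theory. In Section 3 we prove that \cite[Theorem 3.8]{Z} extends to all moduli satisfying \eqref{osg}, with the other hypotheses unchanged (Theorem \ref{A}).

In Section 4 we prove the existence theorem for \eqref{bsde} (Theorem \ref{C}). The difficulty is that approximate solutions need not have a subsequence converging in probability. We enclose their limiting values in a minimal family of random compact convex sets. We then show that a point in the relative interior of such a family can be joined to the terminal value through a chain of shorter minimal families. Repeating this fixes the solution on a dense set of times.

In Section 5 we assume that \eqref{osg} fails. We construct a system of two equations with infinitely many solutions, and a system of seven equations with none. The outcome for \eqref{pde} is summarized in Corollary \ref{iff}.

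\section{The Linear Equation}

We use the setting of \cite{Z}. Let $H$ be a separable Hilbert space, densely and continuously embedded in $E$. Let $\mu$ be a finite Borel measure on $E$, normalized to have mass one. Let $A$ be a measurable field of bounded non-negative symmetric operators on $H$, with measurable pseudo-inverse, and let $b:E\to H$ be measurable. On the smooth bounded cylinder functions $\F C_b^\infty$ put
\[
\mathcal E^A(u,v)=\int\langle A\nabla u,\nabla v\rangle\,d\mu,\qquad
\mathcal E(u,v)=\mathcal E^A(u,v)+\int\langle Ab,\nabla u\rangle v\,d\mu .
\]
The assumptions on the linear part are the following.

\medskip
\noindent(A1) $\langle Ak,k\rangle\in L^1(\mu)$ for $k\in H$, and $\mathcal E^A$ is closable in $L^2=L^2(\mu)$. The domain of its closure is denoted by $F$.

\noindent(A2) $|A^{1/2}b|\in L^2$, and for some $\alpha\ge0$ one has $\int\langle Ab,\nabla u^2\rangle d\mu\ge-\alpha\|u\|_2^2$ for all $0\le u\in\F C_b^\infty$.

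\noindent(A3) $L$ generates a positivity preserving $C_0$-semigroup $(P_t)$ on $L^2$ with $\|P_tg\|_\infty\le C_T\|g\|_\infty$ for $t\le T$. Bounded elements $u,v$ of $\mathcal D(L)$ belong to $F$ and satisfy $\mathcal E(u,v)=-(Lu,v)$. Each bounded element of $F$ is the limit in $F$ of a uniformly bounded sequence from $\mathcal D(L)$.
\medskip

We write $D$ for the extension of $A^{1/2}\nabla$ to $F$, and give $H^l$ its Hilbert norm. The space $\hat F=C([0,T];L^2)\cap L^2(0,T;F)$ has the norm $\|u\|_T^2=\sup_t\|u_t\|_2^2+\int_0^T\|Du_t\|_2^2dt$.

\begin{proposition}[{\cite[Propositions 2.7 and 2.8]{Z}}]\label{lin}
Assume (A1)--(A3). Let $\phi\in L^2$ and $h\in L^1(0,T;L^2)$ be $\R^l$-valued. Then
\begin{equation}\label{mild}
u_t=P_{T-t}\phi+\int_t^TP_{s-t}h_s\,ds
\end{equation}
belongs to $\hat F^l$, and
\begin{gather}
\|u_t\|_2^2+2\int_t^T\|Du_s\|_2^2ds\le\|\phi\|_2^2+2\int_t^T\big((h_s,u_s)+\alpha\|u_s\|_2^2\big)ds,\label{en}\\
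|u_t|^2+2\int_t^TP_{s-t}|Du_s|^2ds=P_{T-t}|\phi|^2+2\int_t^TP_{s-t}\langle u_s,h_s\rangle ds.\label{pt}
\end{gather}
\end{proposition}

\section{The Non-linear Equation}

Let $f:[0,T]\times E\times\R^l\times H^l\to\R^l$ be measurable, and put $f^0=f(\cdot,\cdot,0,0)$. We often omit the variables $t,x$.

\begin{definition}
A \emph{solution} of \eqref{pde} is an element $u\in\hat F^l$ such that $h=f(u,Du)$ belongs to $L^1(0,T;L^2)$ and \eqref{mild} holds.
\end{definition}

These are the generalized solutions of \cite{Z}, by Lemma 3.3 there. If $f$ is Lipschitz in $(y,z)$ and $\phi,f^0$ are square integrable, a solution exists by \cite[Proposition 3.4]{Z}.

A \emph{modulus} is a continuous concave non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(s)>0$ for $s>0$. We consider the following conditions.

\medskip
\noindent(H1$_\omega$) $|f(t,x,y,z)-f(t,x,y,z')|\le\omega(|z-z'|)$.

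\noindent(H2) $\langle y-y',f(t,x,y,z)-f(t,x,y',z)\rangle\le\lambda_t|y-y'|^2$ for some $\lambda\in L^1(0,T)$.

\noindent(H3) $f$ is continuous in $y$.

\noindent(H4) $f^{\prime,r}:=\sup_{|y|\le r}|f(\cdot,\cdot,y,0)-f^0|\in L^1(0,T;L^2)$ for every $r>0$.

\noindent(H5) $\phi$ and $f^0$ are bounded.
\medskip

For $\omega(s)=Cs$ these are the hypotheses of \cite[Theorem 3.8]{Z}. We may assume $\lambda\ge1$.

\begin{lemma}\label{kap}
The function $\kappa(r)=r+\omega(\sqrt r)^2$ is concave, and \eqref{osg} implies $\int_0^1dr/\kappa(r)=\infty$. Under (H1$_\omega$) and (H2),
\begin{equation}\label{mon}
\langle y-y',f(y,z)-f(y',z')\rangle\le2\lambda_t\,\kappa(|y-y'|^2)+\tfrac12|z-z'|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The modulus is an infimum of functions $a+cs$ with $a,c\ge0$, and each $(a+c\sqrt r)^2$ is concave in $r$. So $\kappa$ is concave. Since $\omega(s)\ge\omega(1)s$ on $[0,1]$, the substitution $r=s^2$ gives the second claim. Since $\omega$ is non-decreasing and $\omega(s)/s$ is non-increasing,
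\[
r\omega(s)\le(r+s)\omega(r)\le\kappa(r^2)+\tfrac12s^2 .
\]
This gives \eqref{mon}.
\end{proof}

\begin{theorem}\label{A}
Assume (A1)--(A3), (H1$_\omega$) and (H2)--(H5), where $\omega$ satisfies \eqref{osg}. Then \eqref{pde} has a unique solution, and this solution is bounded.
\end{theorem}

\begin{proof}
[Uniqueness] Let $w$ be the difference of two solutions. By \eqref{en}, \eqref{mon} and Jensen's inequality,
\[
\|w_t\|_2^2\le(4+2\alpha)\int_t^T\lambda_s\kappa(\|w_s\|_2^2)\,ds .
\]
Bihari's inequality gives $w=0$.

[Existence] \textbf{Step 1.} We construct approximations. Let $n$ be so large that $\delta_n:=\sup_s(\omega(s)-ns)\le1$, and note that $\delta_n\to0$. Put
\[
\hat f_n^i(y,z)=\inf_{z'}\big(f^i(y,z')+n|z-z'|\big),
\]
where $z'$ runs through a countable dense subset of $H^l$. This function is measurable and Lipschitz in $z$, and $|\hat f^i_n-f^i|\le\delta_n$.

Fix $R>0$ and set $\Gamma=\|f^0\|_\infty+f^{\prime,R+2}$, so that $|f(y,z)|\le\Gamma+\omega(|z|)$ for $|y|\le R+2$. Let $\chi(y)=1\wedge(R+1-|y|)^+$. Let $q_n$ be the projection of $H^l$ onto the ball of radius $n$, and $\varphi_n$ a smooth probability density on $\R^l$ supported in $\{|a|\le n^{-2}\}$. Define
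\[
f_n(y,z)=1_{\{\Gamma\le n\}}\,\chi(y)\int\hat f_n(y-a,q_n(z))\varphi_n(a)\,da .
\]
This function is bounded and Lipschitz in $(y,z)$. So there is a bounded solution $u_n$ with data $(\phi,f_n)$.

Write $y=(y-a)+a$, use \eqref{mon} with $(y',z')=0$, and note that $n^{-2}(n+\omega(n))\le1+\omega(1)$. This gives
\[
\langle y,f_n(y,z)\rangle\le C\lambda_t(1+|y|^2)+\tfrac12|z|^2,
\]
with $C$ independent of $n$ and $R$. By \eqref{pt}, \eqref{en} and Gronwall's lemma, $\|u_n\|_\infty+\|u_n\|_T\le K$ with $K$ independent of $n$ and $R$. From now on $R=K$.

\textbf{Step 2.} We pass to the limit. We have
\[
h_n:=f_n(u_n,Du_n)=\int f(u_n-a,Du_n)\varphi_n(a)\,da+e_n,
\]
where
\[
|e_n|\le\sqrt l\,\delta_n+\omega(|Du_n|)1_{\{|Du_n|>n\}}+\big(\Gamma+\omega(|Du_n|)\big)1_{\{\Gamma>n\}} .
\]
Since $(Du_n)$ is bounded in $L^2(dt\times d\mu)$, it follows that $e_n\to0$ in $L^1(dt\times d\mu)$.

Put $w=u_n-u_k$ and $\varepsilon=n^{-2}+k^{-2}$. Apply \eqref{mon} at the points $(u_n-a,Du_n)$ and $(u_k-a',Du_k)$, and integrate against $\varphi_n(a)\varphi_k(a')$. As $\kappa$ is subadditive, we obtain
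\begin{align*}
\langle w,h_n-h_k\rangle\le{}&4\lambda_t\kappa(|w|^2)+\tfrac12|Dw|^2+4\lambda_t\kappa(\varepsilon^2)\\
&+\varepsilon\big(2\Gamma+\omega(|Du_n|)+\omega(|Du_k|)\big)+2K(|e_n|+|e_k|).
\end{align*}
The last three terms tend to zero in $L^1(dt\times d\mu)$ as $n,k\to\infty$. By \eqref{en},
\[
\|w_t\|_2^2+\int_t^T\|Dw_s\|_2^2ds\le o(1)+(8+2\alpha)\int_t^T\lambda_s\kappa(\|w_s\|_2^2)\,ds .
\]
By Bihari's inequality, $(u_n)$ converges in $\hat F^l$ to some $u$ with $|u|\le K$.

Along a subsequence, $(u_n,Du_n)\to(u,Du)$ a.e.\ and $\sup_n|Du_n|\in L^2(dt\times d\mu)$. Since $f$ is jointly continuous in $(y,z)$, dominated convergence gives $h_n\to f(u,Du)$ in $L^1(0,T;L^2)$. We can therefore pass to the limit in \eqref{mild}.
\end{proof}

\section{BSDE's with Continuous Generators}

Let $(\Omega,\F,(\F_t)_{t\le T},P)$ satisfy the usual conditions. We write $\E_t=\E(\cdot|\F_t)$, and in this section $\|\cdot\|$ is the norm of $L^1(P)$. We assume:

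\medskip
\noindent(F1) All local martingales are continuous. There is a linear map $N\mapsto Z^N$ from real local martingales to predictable $H$-valued processes such that $\langle N\rangle_t=2\int_0^t|Z_s^N|^2ds$.

\noindent(F2) There is a real $(\F_t)$-Brownian motion $\beta$.
\medskip

For $\R^l$-valued $N$ we define $Z^N\in H^l$ componentwise.

Both conditions hold for the filtration of a finite dimensional or cylindrical Wiener process $W$, with $dN=\sqrt2\,Z^NdW$. They also hold for the Markov process $X$ of \cite[Section 4]{Z} under the hypotheses (A4), (A5) made there, for $P=P^x$ and quasi every $x$. Indeed, \cite[Theorem 4.3]{Z} represents every bounded martingale as a stochastic integral $\int\psi.dM$ of the continuous coordinate martingales $M^i$, which satisfy $d\langle M^i,M^j\rangle=2a_{ij}(X)dt$. By (A4), $a_{11}$ is bounded away from zero. So one can take $Z^N=A^{1/2}(X)\psi$ and $\beta=\int(2a_{11}(X))^{-1/2}dM^1$.

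Let $\xi\in L^2(\F_T;\R^l)$. The generator $f:[0,T]\times\Omega\times\R^l\times H^l\to\R^l$ is subject to the following conditions.

\medskip
\noindent(C1) [\emph{Continuity}] $f$ is predictable for fixed $(y,z)$, and continuous in $(y,z)$.

\noindent(C2) [\emph{One-sided growth}] $\langle y,f(t,y,z)\rangle\le g_t+\lambda_t|y|^2+\theta|z|^2$. Here $0\le\theta<1$, the function $0\le\lambda\in L^1(0,T)$ is deterministic, and $g\ge0$ is predictable with $\E\int_0^Tg_tdt<\infty$.

\noindent(C3) [\emph{Subquadratic growth}] For all $r,\varepsilon>0$ there is a predictable $\psi^{r,\varepsilon}\ge0$ with $\int_0^T\psi^{r,\varepsilon}_tdt<\infty$ a.s., such that $|f(t,y,z)|\le\psi_t^{r,\varepsilon}+\varepsilon|z|^2$ for $|y|\le r$.
\medskip

These assumptions are in force throughout the section. Note that (C2) and (C3) hold if $|f(t,y,z)|\le g'_t+C(|y|+|z|)$ with $g'\in L^2(dt\times dP)$.

\subsection{Approximate Solutions}

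\begin{lemma}\label{appr}
After enlarging $g$ and $\psi^{r,\varepsilon}$, there are bounded generators $f_k$, Lipschitz in $(y,z)$, which all satisfy (C2) and (C3), and such that, outside one $dt\times dP$-null set,
\begin{equation}\label{cc}
f_k(t,y_k,z_k)\to f(t,y,z)\quad\text{whenever }(y_k,z_k)\to(y,z).
\end{equation}
\end{lemma}

\begin{proof}
Choose $M_k\ge2(k+2)^2$ such that $\{\psi^{k+2,1}>M_k/2\}$ has $dt\times dP$-measure at most $2^{-k}$. Outside this set, $|f|\le M_k$ for $|y|,|z|\le k+2$. Let $\pi_k$ be finite rank orthogonal projections increasing to the identity of $H^l$. Let $\varphi_k$ be a smooth probability density on $\R^l\times\pi_kH^l$ supported in the ball of radius $1/M_k$. Put $\chi_k(y,z)=1\wedge(k+1-|y|-|z|)^+$ and
\[
f_k(t,y,z)=1_{\{\psi_t^{k+2,1}\le M_k/2\}}\,\chi_k(y,z)\int f(t,y-a,\pi_kz-c)\varphi_k(a,c)\,da\,dc .
\]
Then $f_k$ is bounded and Lipschitz. Property \eqref{cc} follows from (C1) and the Borel--Cantelli lemma. Writing $y=(y-a)+a$, we get (C2) with $g+\lambda+2$ in place of $g$. Condition (C3) holds with $\psi^{r+1,\varepsilon/2}+\varepsilon$ in place of $\psi^{r,\varepsilon}$.
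\end{proof}

Define a continuous process $B\ge0$ by
\[
B_t^2=\E_t\Big(e^{2\int_t^T\lambda}|\xi|^2+2\int_t^Te^{2\int_t^s\lambda}g_s\,ds\Big).
\]
Then $B_t^2\le\E_t\Xi$ for an integrable variable $\Xi$. Hence $B^*=\sup_tB_t$ satisfies $P(B^*>r)\le r^{-2}\E\Xi$, and is integrable. Let $\B_t$ be the set of $\F_t$-measurable $\R^l$-valued variables $\eta$ with $|\eta|\le B_t$.

An \emph{$n$-path} on $[s,t]$ is an adapted process with $|Y|\le B$ of the form
\[
Y_r=Y_s-\int_s^rG_q\,dq+N_r+\sum_{r_i\le r}J_i,\qquad s\le r\le t .
\]
Here $N$ is a local martingale vanishing on $[0,s]$, the $r_i\in(s,t]$ are finitely many deterministic times, and $J_i$ is $\F_{r_i}$-measurable. The process $G$ is progressive, and
\[
G_r\in\{f_k(r,Y_r,Z_r^N):k\ge n\}\qquad dr\times dP\text{-a.e.}
\]
Thus the index $k$ may depend on time and chance. Put $J(Y)=\sum_i\|J_i\|$. We say that $Y$ \emph{joins} $y\in\B_s$ to $\eta\in\B_t$ \emph{with error} $\|Y_s-y\|+\|Y_t-\eta\|+J(Y)$.

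We have three ways of producing $n$-paths.
\begin{itemize}
\item For $\eta\in\B_t$, the BSDE with generator $f_n$ and value $\eta$ at time $t$ has a solution, by the usual contraction argument. It\^o's formula for $e^{2\int_0^r\lambda}|Y_r|^2$ and (C2) give $|Y|\le B$. So this solution is an $n$-path without jumps.
\item Two $n$-paths joining $y$ to $\zeta$ and $\zeta$ to $\eta$ can be concatenated by inserting a jump. The new error is at most the sum of the two errors.
\item Finitely many $n$-paths on $[s,t]$ can be pasted along an $\F_s$-measurable partition. Indeed, by (F1), $Z^N=Z^{N'}$ a.e.\ on any event where $N=N'$. Again the errors at most add.
\end{itemize}

\begin{lemma}\label{est}
There are stopping times $\tau_R\le T$, $R\in\mathbb N$, with $P(\tau_R<T)\to0$, and a non-decreasing function $m$ with $m(0+)=0$, which have the following properties.

(i) $B\le R$ on $[0,\tau_R]$ if $\tau_R>0$. For fixed $R$, the processes $G1_{[s,t]\cap[0,\tau_R]}$, taken over all $1$-paths with $J(Y)\le1$, are uniformly integrable for $dt\times dP$.

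(ii) For every such path and all stopping times $s\le\sigma\le\sigma'\le t\wedge(\sigma+h)$,
\[
\|Y_\sigma-\E(Y_{\sigma'}|\F_\sigma)\|\le m(h)+J(Y).
\]
\end{lemma}

\begin{proof}
Choose $c_{R,i}$ with $P(\int_0^T\psi^{R,1/i}dr\ge c_{R,i})\le2^{-R-i}$. Let $\tau_R$ be the infimum of $T$ and of the times $t$ at which $B_t\ge R$ or $\int_0^t\psi^{R,1/i}dr\ge c_{R,i}$ for some $i\ge1$. Then $P(\tau_R<T)\to0$.

Apply It\^o's formula to $|Y|^2$ on $[s,t]\cap[0,\tau_R]$, and use (C3) with $\varepsilon=1/(2R)$. After localization this gives
\[
\E\int_s^t1_{\{r\le\tau_R\}}|Z_r^N|^2dr\le C_R:=R^2+2Rc_{R,2R}+2R .
\]
On this stochastic interval, $|G|$ is therefore bounded by the fixed integrable process $\psi^{R,1/i}1_{[0,\tau_R]}$ plus a process with integral at most $C_R/i$. As $i$ is arbitrary, (i) follows.

Let $m_R(h)$ be the supremum of the integrals of the processes $|G|1_{[s,t]\cap[0,\tau_R]}$ over sets of measure at most $h$. By (i), $m_R(0+)=0$. The martingale $N$ stopped at $\tau_R$ is square integrable. Replacing $\sigma'$ by $(\sigma'\wedge\tau_R)\vee\sigma$ changes $Y_{\sigma'}$ by at most $2B^*1_{\{\tau_R<T\}}$. So (ii) holds with $m(h)=\inf_R\big(m_R(h)+2\E(B^*;\tau_R<T)\big)$.
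\end{proof}

For $s<t$, $y\in\B_s$ and $\eta\in\B_t$, we say that $y$ \emph{precedes} $\eta$, and write $y\prec\eta$, if for every $n$ there are $n$-paths joining $y$ to $\eta$ with arbitrarily small error. The times $s,t$ will be clear from the context.

The relation $\prec$ is transitive, and closed under $L^1$-convergence of the pair $(y,\eta)$. It is preserved when pairs are pasted along a finite $\F_s$-measurable partition. By closedness, the same holds for countable partitions. Lemma \ref{est} gives
\begin{equation}\label{near}
y\prec\eta\quad\Longrightarrow\quad\|y-\E_s\eta\|\le m(t-s).
\end{equation}

We shall use two standard facts.

First, if $(y_j)$ is an a.s.\ bounded sequence of $\F_s$-measurable $\R^l$-valued variables, there are $\F_s$-measurable indices $k_1<k_2<\cdots$ such that $y_{k_j}$ converges a.s.\ \cite{KS}.

Second, call $S\subset\B_t$ \emph{decomposable} if $1_A\eta+1_{A^c}\eta'\in S$ for all $\eta,\eta'\in S$ and $A\in\F_t$. A non-empty closed convex decomposable subset of $\B_t$ is the set $\Sel K$ of $\F_t$-measurable selections of an a.s.\ unique $\F_t$-measurable random compact convex set $K$ \cite{HU}. This applies to the closed convex hull $\cco S$ in $L^1$ of any non-empty decomposable $S\subset\B_t$.

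\begin{lemma}\label{cl}
Let $\eta\in\B_t$ and $y_j\in\B_s$. Suppose that there are $j$-paths joining $y_j$ to $\eta$ with errors tending to zero. Then some $y\prec\eta$ is a.s.\ a cluster point of $(y_j)$. In particular, every $\eta\in\B_t$ has a predecessor in $\B_s$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that the $j$-th error is at most $2^{-j}$. Take $\F_s$-measurable $k_j\ge j$ with $y_{k_j}\to y$ a.s. Choose integers $L_j\ge j$ with $P(k_j>L_j)\to0$, and put $k'_j=k_j\wedge L_j$. Paste the paths, using the $k$-th one on $\{k'_j=k\}$. The result is a $j$-path joining $y_{k'_j}$ to $\eta$ with error at most $2^{1-j}$. Since $y_{k_j'}\to y$ in $L^1$, we have $y\prec\eta$. For the last claim, use the solutions with generators $f_j$.
\end{proof}

The next lemma is a purification argument in the spirit of \cite{DWW}. It is the only place where (F2) is used.

\begin{lemma}\label{mix}
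Let $s<t$.

(i) Let $\eta_1,\dots,\eta_k\in\B_t$, and let $p_i\ge0$ be $\F_s$-measurable with $\sum p_i=1$. For $0<\delta<t-s$ there is an $\F_t$-measurable partition $(A_i^\delta)$ with $P(A_i^\delta|\F_s)=p_i$, such that $\eta^\delta=\sum1_{A_i^\delta}\eta_i$ satisfies $\E_{t-\delta}\eta^\delta\to\sum p_i\eta_i$ in $L^1$ as $\delta\to0$. In particular, $\E_s\eta^\delta\to\sum p_i\E_s\eta_i$.

(ii) Let $S\subset\B_t$ be decomposable and let $K$ be an $\F_s$-measurable random compact set. If every element of $S$ has a predecessor in $\Sel K$, then so does every element of $\cco S$.
\end{lemma}

\begin{proof}
(i) A function of $\beta_t-\beta_{t-\delta}$ is uniform on $[0,1]$ and independent of $\F_{t-\delta}$. Using it, choose the partition with $P(A_i^\delta|\F_{t-\delta})=p_i$. Then
\[
\Big\|\E_{t-\delta}\eta^\delta-\sum p_i\eta_i\Big\|\le2\sum\|\eta_i-\E_{t-\delta}\eta_i\|,
\]
which tends to zero because martingales are continuous.

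(ii) Let $\eta$ be a convex combination of elements of $S$. Take $\delta_j\to0$ and $\eta^{\delta_j}\in S$ as in (i). Choose $y_j\in\Sel K$ with $y_j\prec\eta^{\delta_j}$, and a $j$-path $Y^j$ joining them with error at most $1/j$. By Lemma \ref{est} and (i), $Y^j_{t-\delta_j}\to\eta$ in $L^1$.

Let $\hat Y^j$ be the solution with generator $f_j$ and $\hat Y^j_t=\eta$. Lemma \ref{est} also gives $\hat Y^j_{t-\delta_j}\to\eta$. Follow $Y^j$ before time $t-\delta_j$, and $\hat Y^j$ from then on. These $j$-paths join $y_j$ to $\eta$ with errors tending to zero. By Lemma \ref{cl}, $\eta$ has a predecessor in $\Sel K$. The same lemma extends this to $L^1$-limits of convex combinations.
\end{proof}

\subsection{Minimal Tubes}

In this subsection all times are dyadic multiples of $T$.

\begin{definition}
A \emph{tube} on $[a,b]$ is a family $K=(K_t)_{a\le t\le b}$ of non-empty $\F_t$-measurable random compact convex sets $K_t\subset\{|y|\le B_t\}$ such that, for $s<t$, every element of $\Sel K_t$ has a predecessor in $\Sel K_s$. It is \emph{minimal} if it contains no other tube on $[a,b]$. Inclusions and equalities are understood a.s.\ for each $t$.
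\end{definition}

The notion is modelled on the tubes of viability theory \cite{Au}. By Lemma \ref{cl}, the balls of radius $B_t$ form a tube on $[0,T]$. We allow $a=b$, in which case the minimal tubes are the random points.

\begin{lemma}\label{tub}
(i) Every tube contains a minimal tube.

(ii) Let $K$ be a tube on $[a,b]$ and $c\in[a,b]$. Every minimal tube on $[c,b]$ contained in $K$ extends to a minimal tube on $[a,b]$ contained in $K$. If $K$ is minimal, so is its restriction to $[c,b]$; in particular $K_b$ is a point.

(iii) Pasting minimal tubes on $[a,b]$ along a countable $\F_a$-measurable partition gives a minimal tube.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{cl}, the intersection of a decreasing sequence of tubes is a tube. Take a dense sequence $(e_i)$ in the unit sphere and summable weights $w_{t,i}>0$, and put
\[
V(K)=\sum_{t,i}w_{t,i}\,\E\max_{y\in K_t}\langle e_i,y\rangle .
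\]
This functional is bounded and strictly increasing under inclusion. Starting from the given tube, choose $K^{n+1}\subset K^n$ with $V(K^{n+1})$ within $1/n$ of the infimum of $V$ over the tubes contained in $K^n$. Every tube contained in $\bigcap_nK^n$ has the same value of $V$ as this intersection. So the intersection is minimal.

(ii) If $K'\subset K$ is a tube on $[c,b]$, then $K$ on $[a,c)$ followed by $K'$ is a tube. For minimal $K$ this gives the second claim. For minimal $K'$, apply (i) to this tube to get the first claim.

(iii) Pasted tubes form a tube, because $\prec$ is preserved by pasting. Let $K$ equal the minimal tube $K^i$ on $A_i$, and let $K'\subset K$ be a tube. The tube equal to $K'$ on $A_i$ and to $K^i$ on $A_i^c$ is contained in $K^i$. Hence $K'=K^i$ on $A_i$.
\end{proof}

\begin{lemma}\label{gen}
Let $K$ be a minimal tube on $[a,b]$, $a<b$, with $K_b=\{\eta\}$. Let $c\in(a,b]$, and let $S$ be a decomposable set with $\cco S=\Sel K_c$.

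(i) Let $S_r\subset\Sel K_r$, $a\le r\le c$, be decomposable sets with $S_c=S$. Suppose that for $s<r\le c$ every element of $S_r$ has a predecessor in $S_s$. Then $\cco S_r=\Sel K_r$ for all $r\le c$.

(ii) For every $y\in\Sel K_a$ we have $\inf_{\zeta\in S}\|y-\E_a\zeta\|\le m(c-a)$.

(iii) Every $y\in\Sel K_a$ precedes $\eta$.
\end{lemma}

\begin{proof}
(i) Define $K'\subset K$ by $\Sel K'_r=\cco S_r$ for $r\le c$, and $K'_r=K_r$ for $r\ge c$. The tube property holds for two times in $[a,c]$ by Lemma \ref{mix}(ii). It holds for two times in $[c,b]$ since $K$ is a tube. It holds for the remaining pairs by transitivity. Minimality gives $K'=K$.

(ii) For $r<c$, let $S_r$ consist of the elements of $\Sel K_r$ that precede some element of $S$. These sets satisfy the assumptions of (i). By \eqref{near}, each element of $S_a$ lies within distance $m(c-a)$ of $\E_aS$. The closure of $\E_aS$ is convex by Lemma \ref{mix}(i). So the same distance bound holds on $\cco S_a=\Sel K_a$.

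(iii) Put $S_b=\{\eta\}$ and $S_r=\{\zeta\in\Sel K_r:\zeta\prec\eta\}$ for $r<b$. By (i), $\cco S_r=\Sel K_r$. Let $a<r<b$. By (ii) there is $\zeta\in S_r$ with $\|y-\E_a\zeta\|\le m(r-a)+(r-a)$. A predecessor $y'\in\B_a$ of $\zeta$ satisfies $y'\prec\eta$ and $\|y-y'\|\le2m(r-a)+(r-a)$. Now let $r\downarrow a$.
\end{proof}

We write $\ri$ for the relative interior. Selections of $\ri K_t$ exist and are dense in $\Sel K_t$. Indeed, take selections $\zeta_i$ whose values are a.s.\ dense in $K_t$. Then $(1-\varepsilon)\zeta+\varepsilon\sum_{i\ge1}2^{-i}\zeta_i\in\ri K_t$ a.s., for every $\zeta\in\Sel K_t$ and $0<\varepsilon\le1$.

Call $(y,\eta)$ a \emph{link} on $[a,b]$ if some minimal tube $K$ on $[a,b]$ has $K_b=\{\eta\}$ and $y\in\ri K_a$ a.s. By Lemma \ref{gen}(iii), a link satisfies $y\prec\eta$. By Lemma \ref{tub}(iii), links can be pasted along countable $\F_a$-measurable partitions. The main point of the proof is that a link can be subdivided without moving its ends.

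\begin{proposition}\label{sub}
Let $(y,\eta)$ be a link on $[a,b]$. There are times $b=t_0>t_1>\cdots$ decreasing to $a$, with $t_1=(a+b)/2$, and variables $\zeta_j\in\B_{t_j}$ with $\zeta_0=\eta$, such that for every $j$ the pair $(\zeta_{j+1},\zeta_j)$ is a link on $[t_{j+1},t_j]$ and $y\prec\zeta_j$.
\end{proposition}

\begin{proof}
Let $K$ be a minimal tube defining the link. Choose the times so that the numbers $m_j=m(t_j-a)$ are summable.

A \emph{$j$-chain} is a sequence $(\zeta_0,\dots,\zeta_j)$ with $\zeta_i\in\Sel K_{t_i}$ in which each $(\zeta_{i+1},\zeta_i)$ is a link. Such chains can be pasted along $\F_{t_j}$-measurable partitions. Each $j$-chain extends to a $(j+1)$-chain: by Lemma \ref{tub}(ii), $K$ contains a minimal tube on $[t_{j+1},t_j]$ ending at $\zeta_j$, and we select from its relative interior at time $t_{j+1}$. Let $S^j$ be the set of last terms of $j$-chains. It is decomposable.

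\textbf{Step 1.} We show that $\cco S^j=\Sel K_{t_j}$. This is clear for $j=0$; assume it for $j$.

For $a\le r\le t_j$, let $S_r$ be the union of the sets $\Sel K'_r$, where $K'$ runs through the minimal tubes on $[r,t_j]$ that are contained in $K$ and end at a point of $S^j$. Then $S_{t_j}=S^j$. The sets $S_r$ are decomposable by Lemma \ref{tub}(iii). For $s<r$, every element of $S_r$ has a predecessor in $S_s$, by Lemma \ref{tub}(ii). So Lemma \ref{gen}(i) gives $\cco S_{t_{j+1}}=\Sel K_{t_{j+1}}$.

The selections of the relative interiors $\ri K'_{t_{j+1}}$ are dense in $S_{t_{j+1}}$, and they belong to $S^{j+1}$. This proves the claim for $j+1$.

\textbf{Step 2.} We construct $j$-chains $\zeta^{(j)}$ such that
\begin{equation}\label{aim}
\|y-\E_a\zeta^{(j)}_j\|\le2m_j+2^{-j}.
\end{equation}
For $j=0$ this follows from \eqref{near}. Suppose that $\zeta^{(j)}$ is given. Extend it to a $(j+1)$-chain $\zeta'$, and take $y'_j\in\Sel K_a$ with $y_j'\prec\zeta'_{j+1}$. Then also $y'_j\prec\zeta_j^{(j)}$, so
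\begin{equation}\label{yj}
\|y'_j-\E_a\zeta'_{j+1}\|\le m_{j+1},\qquad\|y'_j-y\|\le3m_j+2^{-j}.
\end{equation}

Let $p_j$ be the least $p\in[0,1]$ with $y\in(1-p)y'_j+pK_a$. It is $\F_a$-measurable, and
\[
y=(1-p_j)y'_j+p_jy''_j\qquad\text{for some }y_j''\in\Sel K_a .
\]
Almost surely there is $\rho>0$, independent of $j$, such that $K_a$ contains all points of its affine hull within distance $\rho$ of $y$. If $y_j'\ne y$, one of these points is $y+\rho(y-y_j')/|y-y'_j|$. Hence $p_j\le|y'_j-y|/\rho$, and \eqref{yj} gives
\begin{equation}\label{sum}
\sum_jp_j<\infty\quad\text{a.s.}
\end{equation}

By Step 1 and Lemma \ref{gen}(ii), there is a $(j+1)$-chain $\zeta''$ with
\[
\|y''_j-\E_a\zeta''_{j+1}\|\le m_{j+1}+2^{-j-2}.
\]
By Lemma \ref{mix}(i), there is $A_{j+1}\in\F_{t_{j+1}}$ with $P(A_{j+1}|\F_a)=p_j$ such that the chain $\zeta^{(j+1)}=1_{A_{j+1}^c}\zeta'+1_{A_{j+1}}\zeta''$ satisfies
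\[
\|\E_a\zeta^{(j+1)}_{j+1}-(1-p_j)\E_a\zeta'_{j+1}-p_j\E_a\zeta''_{j+1}\|\le2^{-j-2}.
\]
The last two estimates and \eqref{yj} give \eqref{aim} for $j+1$.

\textbf{Step 3.} Outside $A_{j+1}$, the chain $\zeta^{(j+1)}$ extends $\zeta^{(j)}$. By \eqref{sum}, $\E_a\sum_j1_{A_j}<\infty$ a.s., so only finitely many $A_j$ occur. For each $i$, the sequence $\zeta_i^{(j)}$ is therefore a.s.\ eventually constant in $j$. Call its limit $\zeta_i$.

Let $\nu$ be the least $j\ge i+1$ such that no $A_k$ with $k>j$ occurs. It is $\F_{t_{i+1}}$-measurable, and $(\zeta_{i+1},\zeta_i)=(\zeta^{(\nu)}_{i+1},\zeta^{(\nu)}_i)$. This pair is a countable pasting of links, hence a link.

Finally, $\|\zeta_j-\zeta_j^{(j)}\|\le2\E(B^*;\bigcup_{k>j}A_k)\to0$. So $\E_a\zeta_j\to y$ by \eqref{aim}. Choose $y_j\in\B_a$ with $y_j\prec\zeta_j$. Then $y_j\to y$ by \eqref{near}, and $y_j\prec\zeta_i$ for $j\ge i$ by transitivity. Therefore $y\prec\zeta_i$.
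\end{proof}

\subsection{Solution of the BSDE}

\begin{theorem}\label{C}
Assume (F1), (F2) and (C1)--(C3), and let $\xi\in L^2(\F_T;\R^l)$. Then there are a continuous $(\F_t)$-adapted process $Y$ and an $(\F_t)$-martingale $N$ which satisfy \eqref{bsde}, with $|Y|\le B$ and
\[
\E\Big(\sup_{t\le T}|Y_t|^2+\int_0^T|Z^N_t|^2dt\Big)<\infty .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} We fix the solution on a dense set of times. Apply Lemma \ref{tub}(ii) to the tube of balls and the point $\xi\in\B_T$. This gives a link $(y_0,\xi)$ on $[0,T]$. Subdivide it by Proposition \ref{sub}, subdivide each of the resulting links, and so on.

After $k$ rounds, $(0,T]$ is the disjoint union of countably many intervals $(a,b]$ of length at most $2^{-k}T$, each carrying a link. No value is changed once it has been assigned. Each new value precedes the right end of the link being subdivided, and is preceded by its left end. By transitivity and induction, we obtain a countable dense set $\Theta\subset[0,T]$ containing $0$ and $T$, and variables $y_t\in\B_t$, such that
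\[
y_T=\xi,\qquad y_s\prec y_t\quad\text{for all }s<t\text{ in }\Theta .
\]

\textbf{Step 2.} Let finite sets $\Theta_n\supset\{0,T\}$ increase to $\Theta$, and let $h_n\to0$ be the mesh of $\Theta_n$. Concatenate $n$-paths between consecutive points of $\Theta_n$. This gives $n$-paths $Y^n$ on $[0,T]$, with drifts $G^n$ and martingale parts $N^n$, such that
\[
J(Y^n)\le1/n,\qquad\|Y^n_t-y_t\|\le1/n\quad(t\in\Theta_n).
\]
Let $\sigma\le T$ be a stopping time and $n,k\ge i$. Apply Lemma \ref{est}(ii), with $\sigma'$ the first point of $\Theta_i$ in $[\sigma,T]$. We obtain
\[
\|Y^n_\sigma-Y^k_\sigma\|\le2m(h_i)+(1+\#\Theta_i)(1/n+1/k).
\]
Take for $\sigma$ the first time at which $|Y^n-Y^k|$ exceeds a given level, or $T$ if there is none. It follows that $Y^n$ converges uniformly in probability to a process $Y$. This process is adapted and continuous, $|Y|\le B$, and $Y_T=\xi$.

\textbf{Step 3.} Fix $R$ and write $\tau=\tau_R$. By It\^o's formula,
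\begin{align*}
2\E\int_0^\tau|Z^{N^n}-Z^{N^k}|^2dt\le{}&\E(|Y^n_\tau-Y^k_\tau|^2;\tau>0)+4R(1/n+1/k)\\
&+2\E\int_0^\tau|Y^n-Y^k||G^n-G^k|\,dt .
\end{align*}
On the right, $|Y^n-Y^k|$ is bounded by $2R$ and tends to zero uniformly in probability. The drifts are uniformly integrable by Lemma \ref{est}(i). So the right side tends to zero.

Since $P(\tau_R<T)\to0$, there is a local martingale $N$ such that $N^n\to N$ uniformly in probability and $Z^{N^n}\to Z^N$ in $dt\times dP$-measure. By \eqref{cc}, $G^n\to f(\cdot,Y,Z^N)$ in measure, and hence in $L^1$ on each $[0,\tau_R]$. Passing to the limit in the equation for $Y^n$ gives \eqref{bsde}.

For every stopping time $\sigma\le T$ we have $\E|Y_\sigma|^2\le\E\Xi$. It\^o's formula, (C2) and localization therefore give
\[
2(1-\theta)\,\E\int_0^T|Z_t^N|^2dt\le\E\Xi+2\E\int_0^T(g_t+\lambda_t\Xi)\,dt<\infty .
\]
The same formula and the Burkholder--Davis--Gundy inequality now give $\E\sup_t|Y_t|^2<\infty$.
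\end{proof}

\begin{remark}
The proof needs (F2), so it does not cover diffusions whose noise vanishes altogether on a time interval. We have also not treated $L^p$ data with $p<2$. Uniqueness fails under (C1)--(C3), as $f(y)=\sqrt{|y|}$, $\xi=0$ shows.
\end{remark}

\section{Examples}

Throughout this section $\omega$ is a modulus for which \eqref{osg} \emph{fails}. We take $T=1$ and $\phi=0$, and reverse time. So \eqref{pde} reads
\[
\partial_tu=Lu+f(t,x,u,Du),\qquad u_0=0 .
\]
Let $\T=\R/2\pi\mathbb Z$. We embed $\T^d$ in $E=H=\R^{2d}$ as a product of unit circles, and take for $\mu$ its uniform probability measure. In both examples $b=0$, and $A(x)$ is the orthogonal projection onto the span of some of the coordinate directions of $\T^d$. The operator $L$ is symmetric on smooth functions. So $\mathcal E^A$ closes to a symmetric Dirichlet form, and (A1)--(A3) hold. We identify $\C$ with $\R^2$.

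\subsection{Failure of Uniqueness}

The function below passes from one Fourier mode to another in alternating variables. This device comes from the counterexamples to unique continuation of Pli\'s \cite{Pl} and Meshkov \cite{Me}.

\begin{lemma}\label{U}
Let $h,\varepsilon>0$. There is a continuous function $U:[0,h]\times\T^2\to\C$ with $U_0=0$ and the following properties.

(i) On compact subintervals of $(0,h]$, $U$ is a trigonometric polynomial with piecewise smooth coefficients. The function $|\nabla U|$ depends only on $t$ and is positive for $t>0$. The final value $U_h$ is a non-zero multiple of a character.

(ii) $Q:=\partial_tU-\Delta U$ satisfies $|Q|\le\varepsilon$.

(iii) There is a measurable $\Phi:(0,h]\times\T^2\times\C^2\to\C$ such that
\[
|\Phi|\le\varepsilon,\qquad|\Phi(t,x,z)-\Phi(t,x,z')|\le\tfrac12\omega(|z-z'|),
\]
and $\Phi(t,x,w\nabla U)=wQ$ for all $w\in\C$ with $|w|\le1$. On compact subintervals of $(0,h]$, $\Phi$ is uniformly Lipschitz in $z$.
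\end{lemma}

\begin{proof}
Put $k_n=\lfloor2^n\omega(2^{-n})/48\rfloor$. Since $\omega(s)/s$ is non-increasing and \eqref{osg} fails, $\sum_n(2^n\omega(2^{-n}))^{-2}<\infty$. Choose $n_0$ so large that $k_{n_0}\ge1$, $\omega(2^{-n_0})\le\varepsilon$, and $t_n:=\sum_{j\ge n}k_j^{-2}\le h$ for $n\ge n_0$. By concavity, $k_n\le k_{n+1}\le4k_n$ for these $n$.

Let $U_{t_n}=2^{-n}k_n^{-1}e^{ik_nx_j}$, where $j=1$ for odd $n$ and $j=2$ for even $n$. Interpolate linearly in $t$ on $[t_{n+1},t_n]$, and continue by the heat flow after $t_{n_0}$. On $[t_{n+1},t_n]$ we have, for some $p=p(t)\in[0,1]$,
\[
|\nabla U|^2=4^{-n}\big(p^2+(1-p)^2/4\big)\ge4^{-n}/9 .
\]
On the same interval, $|\partial_tU|$ and $|\Delta U|$ are both at most $2^{1-n}k_n$. Hence
\[
|Q|\le\tfrac1{12}\omega(2^{-n})\le\tfrac14\omega(|\nabla U|).
\]
This proves (i) and (ii).

Let $\Pi$ be the projection of $\C$ onto the unit disc, and put $q=|\nabla U|$. Define
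\[
\Phi(t,x,z)=Q\,\Pi\big(q^{-2}\,z\cdot\overline{\nabla U}\big).
\]
If $|z-z'|=s$, then $|\Phi(z)-\Phi(z')|\le\frac14\omega(q)\min(s/q,2)\le\frac12\omega(s)$. This proves (iii).
\end{proof}

\begin{example}\label{nonu}
Take $L=\Delta$ on $\T^2$, $l=2$, $h=1$ and $f=\Phi$. Then $f$ is bounded and independent of $y$, and (H1$_\omega$), (H2)--(H5) hold. For every constant $w\in\C$ with $|w|\le1$, the function $wU$ is a solution.
\end{example}

\subsection{Failure of Existence}

Peano's theorem fails in infinite dimensional Banach spaces \cite{Go}, even with a prescribed non-Osgood modulus \cite{Sh}. The next example is in that spirit. Here, however, the non-linearity has to act pointwise, and the loss of compactness comes from the degeneracy of $L$.

On $\T^4$ put
\[
L=\partial_1^2+\partial_2^2+\partial_3^2+1_{\{|x_3|<2\}}\partial_4^2,\qquad O=\{|x_3|<1\},\qquad O'=\{|x_3-\pi|<1\}.
\]
Let $\beta^1,\dots,\beta^4$ be independent Brownian motions with variance $2t$. Fourier expansion in $x_4$ and the Feynman--Kac formula show that $(P_t)$ is the semigroup of
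\[
X_t=x+(\beta_t^1,\beta_t^2,\beta_t^3,\beta^4_{\sigma_t}),\qquad\sigma_t=\int_0^t1_{\{|X_s^3|<2\}}ds .
\]

\begin{lemma}\label{geo}
(i) For each $h>0$ there is $\Lambda\ge2$ such that, for $t\ge h$ and $g\ge0$,
\[
\Lambda^{-1}\int g\,d\mu\le P_tg\le\Lambda\int g\,d\mu
\]
a.e.\ on $O$. If $g$ vanishes outside $O$, these bounds hold a.e.\ on $\T^4$.

(ii) If $v\in L^2$ and $P_tv=0$ on $O$ for almost all $t$ in some interval, then $v=0$.

(iii) The functions $w_N(t)=P_te^{iNx_4}$ do not depend on $x_1,x_2$, and $|w_N|\le1$. They tend to zero on $(0,1]\times O$ as $N\to\infty$. There is $\delta>0$ such that $|w_N|\ge\delta$ on $[0,1]\times O'$ for all $N$.
\end{lemma}

\begin{proof}
(i) Since $P_t$ is symmetric and $P_t1=1$, it suffices to bound the density of $X_h$ above and below, uniformly for $x\in O$. Let $\tau$ be the minimum of $h/2$ and the exit time of $\beta^3$ from $(-1,1)$. Then $\sigma_h\ge\tau$.

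Given $\beta^1,\beta^2,\beta^3$, the density of $X_h^4$ therefore lies between the minimum and the maximum of the heat kernel of $\T$ at time $\tau$. The minimum is positive. The maximum is at most $C(1+\tau^{-1/2})$, which is integrable. Both depend only on $\beta^3$ up to time $h/2$. Given this part of $\beta^3$, the density of $(X^1_h,X_h^2,X_h^3)$ lies between two positive constants. Taking expectations proves (i).

(ii) Let $\psi\in L^2(\T)$ be a Fourier coefficient of $v$ in $(x_1,x_2,x_4)$, with frequency $N$ in $x_4$. Put $\mathcal H=\partial_3^2-N^21_{\{|x_3|<2\}}$. By analyticity, $e^{t\mathcal H}\psi$ vanishes on $(-1,1)$ for all $t>0$. Hence the projection of $\psi$ onto each eigenspace of $\mathcal H$ vanishes there. This projection solves a linear second order differential equation with bounded coefficients, so it is zero.

(iii) We have $w_N(t,x)=e^{iNx_4}\,\E e^{-N^2\sigma_t}$. For $x\in O$ and $t>0$, $\sigma_t>0$ a.s. For $x\in O'$, the probability that $\sigma_1=0$ is bounded away from zero.
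\end{proof}

\begin{theorem}\label{none}
For this operator $L$ and $l=7$, there is a bounded $f$ satisfying (H1$_\omega$) and (H2)--(H5) such that \eqref{pde} with $\phi=0$ has no solution.
\end{theorem}

\begin{proof}
The unknown is $u=(v_0,v_1,d_0,d_1,c)\in\C^2\times\R^3$. We call the components of $f$ \emph{sources}. Time is divided into stages $[2^{-n-1},2^{-n}]$, $n\ge0$. Each stage will leave in $c$ a positive mass, at most half of the mass that it received. This is impossible, because infinitely many stages come before the last one.

\textbf{Step 1.} We define $f$ on stage $n$. Put $h=2^{-n-3}$, so that the stage is $[4h,8h]$. Take $\Lambda$ from Lemma \ref{geo}, and put $\varepsilon=h\Lambda^{-4}/160$.

Take $U,Q,\Phi$ from Lemma \ref{U}, shifted to the time interval $[5h,6h]$, in the variables $x_1,x_2$. Then $|U_t|\le\varepsilon(t-5h)$. Continue $U$ by the heat flow to $[6h,7h]$. On this interval $\nu\le|U|\le1$ for some $\nu>0$.

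Put $\theta_j=\Lambda^{-4j}$ for $j\ge0$. Let $\chi_j:\R\to[0,1]$ be $0$ below $\theta_j$, be $1$ above $2\theta_j$, and be affine in between. For $k\ge0$ put $s_k=5h+h\Lambda^{-9k}$, and choose $N_k$ such that
\begin{equation}\label{Nk}
\int_0^1\int_O|w_{N_k}|\,d\mu\,dt\le\theta_{2k+1}.
\end{equation}
On $[s_{k+1},s_k]$, let $W$ be the convex combination of $w_{N_{k+1}}$ and $w_{N_k}$, with weights affine in $t$, which equals the former at $s_{k+1}$ and the latter at $s_k$. Since $U$ and $W$ depend on different space variables, on this interval
\[
S:=(\partial_t-L)(UW)=QW+U\,\frac{w_{N_k}-w_{N_{k+1}}}{s_k-s_{k+1}},\qquad|S|\le5\varepsilon .
\]

To \emph{damp} a real component $y$ means to give it the source $-\operatorname{sgn}(y)\min(|y|^{1/2},1)$. The sources are as follows, where $i=0,1$. Those not mentioned are zero.
\begin{itemize}
\item On $(4h,5h]$, all real components except $c$ are damped.
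\item On $(s_{k+1},s_k]\subset(5h,6h]$, the source of $v_i$ is
\[
\chi_{2k+i}(c)\,S+\big(1-\chi_{2k+i}(c)\big)\,\Phi(t,x,\partial_1v_i,\partial_2v_i).
\]
\item On $(6h,7h]$, $c$ is damped, and the source of $d_i$ is
\[
\min\big(h/32,\ 1_O|v_i|+1_{O'}(\nu\delta-|v_i|)^+\big).
\]
\item On $(7h,8h]$, the source of $c$ is $1_O\min(h/32,d_0^+,d_1^+)$.
\end{itemize}

The function $f$ is bounded and continuous in $y$, and it satisfies (H1$_\omega$). The damping terms are monotone. On $(s_{k+1},s_k]$, the Lipschitz constant of $f$ in $y$ is at most $12\varepsilon\Lambda^{8k+4}$. Its integral over $(5h,6h]$ is at most $24\varepsilon h\Lambda^4\le h$. The remaining terms are Lipschitz in $y$, uniformly in $n$. So (H2)--(H5) hold.

\textbf{Step 2.} Suppose that $u$ is a solution. We show that each damped component vanishes at the end of its damping interval.

A damped component $y$ satisfies $|y|\le r(t)$ throughout the interval if it does so initially, where $r\ge0$ solves $r'=-\min(\sqrt r,1)$. This follows by testing the equation with $(\pm y-r)^+$. In particular, damping does not increase the supremum norm.

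Since $f$ is bounded, $\|u_t\|_\infty\to0$ as $t\to0$. On $[0,8h]$, all sources other than the damping terms are bounded by $h/32$. So all real components are bounded by $h^2/4$ there. A function $r$ starting at $h^2/4$ reaches zero after time $h$, which proves the claim. Thus $v_i=d_i=0$ at time $5h$, and $c=0$ at time $7h$.

\textbf{Step 3.} Let $\gamma_n\in[0,1]$ be the integral of the source of $c$ over $(7h,8h]\times\T^4$. We show that $\gamma_n>0$.

The source of $d_i$ on $(6h,7h]$ is non-negative. Suppose that it vanishes a.e. Then $v_i=0$ on $O$ and $|v_i|\ge\nu\delta$ on $O'$ during this interval. Since $v_i$ follows the semigroup there, this contradicts Lemma \ref{geo}(ii). By Step 2 and Lemma \ref{geo}(i), both $d_0$ and $d_1$ are therefore positive a.e.\ on $(7h,8h]\times O$. Hence $\gamma_n>0$.

\textbf{Step 4.} We show that $\gamma_n\le\gamma_{n+1}/2$. By Step 2, the value of $c$ on $[5h,6h]$ comes only from its source in the last quarter of stage $n+1$. That source is supported in $O$ and ends at time $4h$. By Lemma \ref{geo}(i),
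\[
c\in I:=[\Lambda^{-1}\gamma_{n+1},\Lambda\gamma_{n+1}]\qquad\text{a.e. on }[5h,6h]\times\T^4 .
\]
Since $\theta_j/(2\theta_{j+1})>\Lambda^2$, the interval $I$ meets at most one of the intervals $[\theta_j,2\theta_j]$. Choose $i\in\{0,1\}$ such that it meets none with $j\equiv i$ modulo $2$. As $\gamma_{n+1}>0$, there is a least $k\ge0$ with $2\theta_{2k+i}<\min I$. On $I$ we then have $\chi_{2j+i}=1$ for $j\ge k$, and $\chi_{2j+i}=0$ for $j<k$. Moreover, $\theta_{2k+1}\le\gamma_{n+1}/2$.

On $(5h,s_k]$ the source of $v_i$ is $S$, so $v_i=UW$ there. On $(s_k,6h]$ the source is $\Phi$, which is Lipschitz on this interval. By Lemma \ref{U}(iii), $Uw_{N_k}$ solves the same equation, with the same value at $s_k$. Hence $v_i=Uw_{N_k}$ on $[s_k,6h]$, and then also on $[6h,7h]$.

On the latter interval, $|v_i|\le|w_{N_k}|$ everywhere and $|v_i|\ge\nu\delta$ on $O'$. By \eqref{Nk}, $\int d_i\,d\mu\le\theta_{2k+1}$ at all times in $[7h,8h]$. Therefore $\gamma_n\le\theta_{2k+1}\le\gamma_{n+1}/2$.

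Steps 3 and 4 give $0<\gamma_0\le2^{-n}\gamma_n\le2^{-n}$ for every $n$, a contradiction.
\end{proof}

Theorem \ref{A}, Example \ref{nonu} and Theorem \ref{none} together give the following characterization.

\begin{corollary}\label{iff}
Let $\omega$ be any modulus. Consider all systems \eqref{pde}, of any size $l$, that satisfy (A1)--(A3), (H1$_\omega$) and (H2)--(H5). The following are equivalent:

(i) each of them has at least one solution;

(ii) each of them has at most one solution;

(iii) $\int_0^1s\,\omega(s)^{-2}ds=\infty$.
\end{corollary}

\begin{remark}
The diffusion of Theorem \ref{none} can be realized in the filtration of $(\beta^1,\dots,\beta^4)$, by taking $dX^4=1_{\{|X^3|<2\}}d\beta^4$. By Theorem \ref{C}, the associated BSDE has a strong solution for every starting point, although the parabolic system has no solution. So Theorem \ref{C} cannot be obtained by solving \eqref{pde}, even for Markovian data.
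\end{remark}

\end{document}
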